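\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\nnR}{\bR_{\geq 0}}
\newcommand{\RUSM}{{\texttt{RegularizedUSM}}}

\title{Maximizing Sums of Non-monotone Submodular and Linear Functions:
A One-Pass Proof for the Unconstrained Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Objectives that combine a utility with costs or rewards are often modeled as the sum of a
non-negative submodular function $g$ and a linear function $\ell$. Bodek and Feldman gave the
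first non-trivial guarantee for unconstrained maximization of such a sum when $g$ is
non-monotone and $\ell$ takes both signs. For every $\beta \in (0,1)$, their algorithm competes,
up to an arbitrarily small loss in the coefficients, with
$\frac{\beta(1-\beta)}{1+\beta} \cdot g(S) + \beta \cdot \ell(S)$ for all sets $S$. Their proof
uses non-oblivious local search, and a later improvement by Qi uses a continuous greedy algorithm.

We give a short elementary proof of the theorem of Bodek and Feldman. Our algorithm scans the
elements once, and accepts with probability $p$ each element that increases
$(1-p) \cdot g + \ell$. It then compares the outcome with the set maximizing $\ell$. The
algorithm runs in linear time, its analysis has no error terms, and its guarantee is slightly
stronger than the original one.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Sums of a submodular function $g$ and a linear function $\ell$ appear when a utility is traded
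against a cost or a regularizer, and also in the study of submodular functions of bounded
curvature. Sviridenko et al.~\cite{SVW17} obtained optimal guarantees for maximizing such sums
when $g$ is monotone, and faster algorithms for this case
followed~\cite{Fel21,HFWK19,KMFK21,NET21}. Lu et al.~\cite{LYG21} allowed $g$ to be
non-monotone, but required $\ell$ to be non-positive.

Bodek and Feldman~\cite{BF22} dropped both restrictions, and named the resulting problem
\texttt{Regularized Unconstrained Submodular Maximization} (\RUSM). An instance consists of a
non-negative submodular function $g \colon 2^\cN \to \nnR$ and a linear function
$\ell \colon 2^\cN \to \bR$ on a ground set $\cN$ of size $n$, and one seeks a set on which
$g + \ell$ is large. An algorithm is an \emph{$(\alpha,\beta)$-approximation algorithm} if its
output $A$ satisfies
\begin{equation} \label{eq:definition}
	\bE[g(A) + \ell(A)] \geq \max_{S \subseteq \cN} \, [\alpha \cdot g(S) + \beta \cdot \ell(S)]
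\end{equation}
on every instance. The main algorithmic result of~\cite{BF22} reads as follows.

\begin{theorem}[Theorem~1.2 of~\cite{BF22}] \label{thm:general}
Let $\alpha(\beta) = \beta(1-\beta)/(1+\beta)$. For all constants $\beta \in (0,1]$ and
$\eps \in (0,\alpha(\beta))$, {\RUSM} admits a polynomial time
$(\alpha(\beta) - \eps, \beta - \eps)$-approximation algorithm.
\end{theorem}

We know of two proofs of this theorem. The original one runs a local search on an auxiliary
function whose values have to be estimated by sampling. Besides an analysis of approximate local
maxima, it needs a preprocessing of the ground set, a concentration bound for the estimates, a
bound on the number of local moves, and an accounting of the resulting errors. The second proof
is due to Qi~\cite{Qi22}, who obtained a better coefficient for $g$ for every $\beta \in (0,1)$,
as well as results for matroid constraints. It builds on the measured continuous greedy
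algorithm~\cite{FNS11} with an objective that is distorted over time~\cite{Fel21,LYG21}. Thus,
it relies on the multilinear extension, and on the discretization and sampling needed to
optimize this extension.

Our proof needs neither local search nor a continuous process. It analyzes a single greedy pass
with a fixed objective, in which every quantity is computed exactly, and it yields the following
statement.

\begin{restatable}{theorem}{thmOnePass} \label{thm:one_pass}
Let $p \in (0,1]$ and $\beta = p/(1 - p + p^2)$. Then {\RUSM} admits a
$(p(1-\beta), \beta)$-approximation algorithm that uses $O(n)$ time and value oracle queries.
\end{restatable}

Theorem~\ref{thm:one_pass} covers every $\beta \in (0,1]$, and it implies
Theorem~\ref{thm:general} because $\beta/(1+\beta) = p/(1+p^2) < p$. For example, $p = 1/3$
gives a $(4/21, 3/7)$-approximation, whereas $\alpha(3/7) = 6/35$. We do not improve on the
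coefficients of Qi~\cite{Qi22}; our aim is a simple algorithm with a simple analysis.

Each ingredient of the algorithm has a precedent. For monotone $g$ and non-positive $\ell$,
Nikolakaki et al.~\cite{NET21} gave an online algorithm that accepts every element increasing
the scaled objective $g + 2\ell$, and Kazemi et al.~\cite{KMFK21} used a similar scaling.
Handling non-monotonicity by accepting elements only with some probability is the subsampling
technique of Harshaw et al.~\cite{HKFK22}, which rests on a lemma of Buchbinder et
al.~\cite{BFNS14}. Our Lemma~\ref{lem:pass} is a constraint-free form of the subsampling
argument. Using the maximizer of $\ell$ to make up for a loss on the positive part of $\ell$ is
an idea of Qi~\cite{Qi22}. What we add is the observation that, once the scaling is matched to
the sampling probability, these ingredients handle an arbitrary $\ell$ in one pass.

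\paragraph{Paper Structure.} Section~\ref{sec:preliminaries} fixes the notation, and
Section~\ref{sec:general} proves Theorems~\ref{thm:one_pass} and~\ref{thm:general}. The only
outside result that we use is the lemma of~\cite{BFNS14}, whose short proof is included in
Appendix~\ref{app:sampling}.

\section{Preliminaries} \label{sec:preliminaries}

\paragraph{Set Functions and Notation.} We write $X + u$ for $X \cup \{u\}$. For a function
$f \colon 2^\cN \to \bR$, we write $f(u)$ for $f(\{u\})$ and $f(u \mid X)$ for
$f(X + u) - f(X)$. The function $f$ is \emph{submodular} if $f(u \mid X) \geq f(u \mid Y)$
whenever $X \subseteq Y$ and $u \notin Y$. Adding the elements of $S \setminus X$ to $X$ one at
a time shows that such a function satisfies
$f(X \cup S) \leq f(X) + \sum_{u \in S \setminus X} f(u \mid X)$ for all sets $X$ and $S$. A
function $\ell$ is \emph{linear} if $\ell(X) = \sum_{u \in X} \ell(u)$ for every set $X$.

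\paragraph{Value Oracle.} We work in the model of~\cite{BF22}. An algorithm can query the values
of $g$ and $\ell$ on any set, and it can toss coins of any fixed bias. Each query, toss or
arithmetic operation counts as one step.

\section{Algorithm for the General Case} \label{sec:general}

This section proves Theorem~\ref{thm:one_pass}, restated below, and then deduces
Theorem~\ref{thm:general} from it.

\thmOnePass*

Let $q = 1 - p$. Our algorithm, Algorithm~\ref{alg:one_pass}, is guided by the function
\[
	h = q \cdot g + \ell \enspace,
\]
which is submodular and satisfies $h(\varnothing) = q \cdot g(\varnothing) \geq 0$. The
algorithm spends $O(1)$ steps on each element, so only its approximation guarantee requires a
proof.

\begin{algorithm}[ht]
\caption{\texttt{Sampled Scaled Greedy} $(p)$} \label{alg:one_pass}
\DontPrintSemicolon
Fix any order $u_1, \dotsc, u_n$ of $\cN$, and let $T_0 \gets \varnothing$.\;
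\For{$i = 1$ \KwTo $n$}
{
	Let $w_i \gets \max\{h(u_i \mid T_{i-1}), 0\}$.\;
	Toss a fresh coin that shows heads with probability $p$.\;
	\lIf{$w_i > 0$ and the coin shows heads}{$T_i \gets T_{i-1} + u_i$.}
	\lElse{$T_i \gets T_{i-1}$.}
}
Let $T \gets T_n$ and $P \gets \{u \in \cN \mid \ell(u) > 0\}$.\;
\Return whichever of $T$ and $P$ has the larger value of $g + \ell$.\;
\end{algorithm}

In expectation, the pass collects a $p$ fraction of the total gain $\sum_i w_i$ offered to it,
while no superset of $T$ can collect more than all of this gain. This gives the following lemma.

\begin{lemma} \label{lem:pass}
For every set $S \subseteq \cN$, $\bE[h(T)] \geq p \cdot \bE[h(T \cup S)]$.
\end{lemma}
\begin{proof}
Let $W = \sum_{i=1}^n w_i$. Accepting $u_i$ increases $h$ by exactly $w_i$, so
$h(T) = h(\varnothing) + \sum_{u_i \in T} w_i$. Since $w_i$ is determined before the $i$-th coin
is tossed, iteration $i$ contributes $p \cdot \bE[w_i]$ to the expectation of this sum. Together
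with $h(\varnothing) \geq 0$, this gives
\[
	\bE[h(T)] = h(\varnothing) + p \cdot \bE[W] \geq p \cdot \bE[h(\varnothing) + W] \enspace.
\]
On the other hand, submodularity gives $h(u_i \mid T) \leq h(u_i \mid T_{i-1}) \leq w_i$ for
every $u_i \notin T$. As all the $w_i$ are non-negative, we always have
\[
	h(T \cup S)
	\leq h(T) + \sum_{u_i \in S \setminus T} h(u_i \mid T)
	\leq h(\varnothing) + \sum_{u_i \in T \cup S} w_i
	\leq h(\varnothing) + W \enspace. \qedhere
\]
\end{proof}

To pass from $T \cup S$ to $S$, we use a standard fact about random sets (proved in
Appendix~\ref{app:sampling}).

\begin{lemma}[Lemma~2.2 of~\cite{BFNS14}] \label{lem:sampling}
Let $f \colon 2^\cN \to \nnR$ be submodular, and let $R$ be a random subset of $\cN$ with
$\Pr[u \in R] \leq p$ for every $u \in \cN$ (no independence is assumed). Then
$\bE[f(R)] \geq (1-p) \cdot f(\varnothing)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:one_pass}]
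Fix a set $S \subseteq \cN$. By the definition of $h$ and the linearity of $\ell$,
Lemma~\ref{lem:pass} says that
\begin{equation} \label{eq:expanded}
	\bE[q \cdot g(T) + \ell(T)]
	\geq p \cdot \bE[q \cdot g(T \cup S) + \ell(T) + \ell(S) - \ell(T \cap S)] \enspace.
\end{equation}
Every element belongs to $T$ with probability at most $p$. Hence,
\[
	\bE[g(T \cup S)] \geq q \cdot g(S)
	\qquad \text{and} \qquad
	\bE[\ell(T \cap S)] \leq \bE[\ell(T \cap P)] \leq p \cdot \ell(P) \enspace,
\]
where the first bound is Lemma~\ref{lem:sampling} for the non-negative submodular function
$X \mapsto g(X \cup S)$, and the second holds since $P$ consists of exactly the elements on
which $\ell$ is positive. Substitute both bounds into Inequality~\eqref{eq:expanded}, and
subtract $p \cdot \bE[\ell(T)]$ from both sides. This leaves $\ell(T)$ with the same coefficient
$q$ as $g(T)$, which is the reason for our choice of $h$. We obtain
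\begin{equation} \label{eq:main}
	q \cdot \bE[g(T) + \ell(T)] + p^2 \cdot \ell(P)
	\geq pq^2 \cdot g(S) + p \cdot \ell(S) \enspace.
\end{equation}

Let $V$ be the expected value of $g + \ell$ on the output of Algorithm~\ref{alg:one_pass}. Then
$V \geq \bE[g(T) + \ell(T)]$ and $V \geq g(P) + \ell(P) \geq \ell(P)$, so the left hand side of
Inequality~\eqref{eq:main} is at most $(q + p^2) \cdot V$. Since $\beta = p/(q + p^2)$ and
$1 - \beta = q^2/(q + p^2)$, dividing by $q + p^2$ yields
\[
	V \geq p(1-\beta) \cdot g(S) + \beta \cdot \ell(S) \enspace. \qedhere
\]
\end{proof}

All that is left is to choose $p$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\gamma = \beta - \eps$, which lies in $(0,1)$ because
$0 < \eps < \alpha(\beta) \leq \beta \leq 1$. The function $p \mapsto p/(1 - p + p^2)$ is
continuous, and maps $0$ to $0$ and $1$ to $1$, so it takes the value $\gamma$ at some
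$p \in (0,1)$. For this $p$, Theorem~\ref{thm:one_pass} provides a linear time
$(p(1-\gamma), \beta - \eps)$-approximation algorithm. Since
$p \geq p/(1+p^2) = \gamma/(1+\gamma)$ and $\gamma \leq \beta$,
\[
	p(1-\gamma)
	\geq \gamma \cdot \frac{1-\gamma}{1+\gamma}
	\geq (\beta - \eps) \cdot \frac{1-\beta}{1+\beta}
	\geq \alpha(\beta) - \eps \enspace.
\]
The theorem follows because $g$ is non-negative.\footnote{Fair coins also suffice. Choose a
dyadic rational $p \in (0,1)$ for which $\gamma = p/(1-p+p^2)$ lies in $[\beta - \eps, \beta]$.
The maximum in~\eqref{eq:definition} is non-negative (take $S = \varnothing$), so the guarantee
remains valid when both its coefficients are multiplied by $(\beta - \eps)/\gamma \leq 1$. The
coefficient of $\ell$ becomes $\beta - \eps$, and that of $g$ is at least
$(\beta - \eps)(1-\gamma)/(1+\gamma) \geq \alpha(\beta) - \eps$.}
\end{proof}

\appendix

\section{Proof of Lemma~\texorpdfstring{\ref{lem:sampling}}{3.2}} \label{app:sampling}

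The following argument is standard. Order the elements as $v_1, \dotsc, v_n$ so that the
probabilities $p_j = \Pr[v_j \in R]$ are non-increasing. Let $p_0 = 1$, $p_{n+1} = 0$ and
$N_j = \{v_1, \dotsc, v_j\}$, with $N_0 = \varnothing$. By submodularity,
\[
	f(R)
	= f(\varnothing) + \sum_{v_j \in R} f(v_j \mid R \cap N_{j-1})
	\geq f(\varnothing) + \sum_{v_j \in R} f(v_j \mid N_{j-1}) \enspace.
\]
Taking expectations and regrouping gives
\[
	\bE[f(R)]
	\geq f(\varnothing) + \sum_{j=1}^n p_j \cdot [f(N_j) - f(N_{j-1})]
	= \sum_{j=0}^n (p_j - p_{j+1}) \cdot f(N_j) \enspace.
\]
All the terms of the last sum are non-negative, and the first of them is
$(1 - p_1) \cdot f(\varnothing) \geq (1-p) \cdot f(\varnothing)$. \qed

\end{document}
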